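\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Cn}{\mathsf{C}}
\newcommand{\As}{\mathfrak{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Approximate ideal structures without uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Willett showed that the K\"unneth formula passes from the pieces of an approximate ideal structure to the whole $C^*$-algebra, provided the structure is uniform. We remove the uniformity assumption. We also allow arbitrarily many pieces, parametrized by Euclidean spaces of unbounded dimension; this takes the method from finite complexity to amenable examples.

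The same hypotheses give permanence of the universal coefficient theorem (UCT) in $E$-theory, with no nuclearity assumption. In $KK$-theory this is false: we construct an exact $C^*$-algebra that is the closure of an increasing union of contractible subalgebras, and that fails the UCT. This answers a question of Willett and Yu.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Approximate ideal structures and the K\"unneth formula}

If a $C^*$-algebra is the sum of two ideals, then the Mayer-Vietoris sequence lets it inherit $K$-theoretic properties from the ideals and their intersection. Willett \cite{Wi} showed that part of this survives when the ideals exist only approximately. The following is his Definition 1.1, except that he takes $L=C\cap D$.

\begin{definition}\label{ais}
A $C^*$-algebra $A$ admits an \emph{approximate ideal structure} over a class $\mathcal C$ of $C^*$-algebras if for each finite $\mathcal F\subseteq A$ and $\delta>0$ there are a positive contraction $h$ in the multiplier algebra $M(A)$, and $C^*$-subalgebras $C,D,L\in\mathcal C$ of $A$ with $L\subseteq C\cap D$, such that for all $a\in\mathcal F$:
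\begin{enumerate}[(i)]
\item $\|[h,a]\|<\delta$;
\item $ha$ is within $\delta$ of $C$, and $(1-h)a$ is within $\delta$ of $D$;
\item $h(1-h)a$ and $h^2(1-h)a$ are within $\delta$ of $L$.
\end{enumerate}
\end{definition}

We say that $A$ satisfies the \emph{K\"unneth formula} if the product map
$$
K_*(A)\otimes K_*(B)\to K_*(A\otimes B)
$$
is an isomorphism whenever $K_*(B)$ is free abelian. The main theorem of \cite{Wi}, Theorem 1.4 there, deduces this for $A$ from the same property of $C$, $D$ and $C\cap D$. It requires the structure to be \emph{uniform}: nearby elements of $C\otimes B$ and $D\otimes B$ must be near $(C\cap D)\otimes B$, with estimates independent of $B$ and of the pair $(C,D)$. This can fail even for hereditary subalgebras of the compact operators \cite[Example 5.3]{Wi}. Our first result is that it is not needed.

\begin{theorem}\label{two}
If $A$ admits an approximate ideal structure over a class of $C^*$-algebras satisfying the K\"unneth formula, then $A$ satisfies the K\"unneth formula.
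\end{theorem}

\subsection*{Arbitrarily many pieces}

Iterating Definition \ref{ais} leads to algebras of finite complexity. To go further, one wants the number of pieces to grow as the approximations improve, without the errors growing with it. We replace $h$ by a tuple $x=(x_1,\dots,x_m)$ of commuting self-adjoint multipliers. For a continuous function $f:\R^m\to M_N(\C)$, the functional calculus gives $f(x)\in M_N(M(A))$. We regard $A$ as sitting diagonally in $M_N(A)$, and we give $\R^m$ the Euclidean norm.

\begin{definition}\label{euc}
Let $\mathcal F\subseteq A$ be finite and let $\epsilon>0$. An \emph{$(\mathcal F,\epsilon)$-cover} of $A$ over $\mathcal C$ consists of:
\begin{itemize}
\item commuting self-adjoint elements $x_1,\dots,x_m$ of $M(A)$;
\item a finite family $(U_i)_{i\in I}$ of open subsets of $\R^m$, such that each open ball of radius one lies in some $U_i$;
\item $C^*$-subalgebras $C_\sigma\in\mathcal C$ of $A$ for $\varnothing\neq\sigma\subseteq I$, with $C_\tau\subseteq C_\sigma$ whenever $\sigma\subseteq\tau$.
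\end{itemize}
We require that for all $a\in\mathcal F$, all $N$, and all $1$-Lipschitz functions $f$ from $\R^m$ to the unit ball of $M_N(\C)$:
\begin{enumerate}[(i)]
\item $\|[f(x),a]\|\leq\epsilon$;
\item $d(f(x)a,M_N(C_\sigma))\leq\epsilon$ whenever $f$ vanishes outside $\bigcap_{i\in\sigma}U_i$.
\end{enumerate}
If such covers exist for all $\mathcal F$ and $\epsilon$, we say that $A$ admits a \emph{Euclidean approximate ideal structure} over $\mathcal C$.
\end{definition}

No bound is imposed on $m$ or $|I|$, and neither has to be related to $\epsilon$. Definition \ref{ais} gives such a structure with $m=1$ and $|I|=2$ (Proposition \ref{two is euc}). Thus Theorem \ref{two} is a special case of our main theorem.

\begin{theorem}\label{main}
Let $A$ admit a Euclidean approximate ideal structure over $\mathcal C$.
\begin{enumerate}[(i)]
\item If each algebra in $\mathcal C$ has trivial $K$-theory, then so does $A$.
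\item If each algebra in $\mathcal C$ satisfies the K\"unneth formula, then so does $A$.
\end{enumerate}
\end{theorem}

\subsection*{The universal coefficient theorem}

A separable $C^*$-algebra $A$ satisfies the UCT of Rosenberg and Schochet \cite{RS} if and only if $KK(A,B)=0$ for all separable $B$ with $K_*(B)=0$. This holds if and only if $A$ is $KK$-equivalent to a commutative $C^*$-algebra \cite[Theorem 23.10.5]{Bl}. The two analogous conditions in $E$-theory are also equivalent, by the same argument, and we call them the \emph{UCT in $E$-theory}. They follow from the UCT.

Willett and Yu \cite[Theorem 1.2]{WY} proved that a separable unital $C^*$-algebra that decomposes over \emph{nuclear} UCT algebras satisfies the UCT. They asked whether nuclearity can be removed, or at least weakened to exactness \cite[Section 1.6]{WY}. For the structures considered here, the answer depends on which bivariant theory one uses.

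\begin{theorem}\label{uct}
Let $A$ be separable, and admit a Euclidean approximate ideal structure over a class of $C^*$-algebras satisfying the UCT in $E$-theory. Then $A$ satisfies the UCT in $E$-theory. Moreover, $A$ satisfies the UCT if and only if it is $KK$-equivalent to a nuclear $C^*$-algebra.
\end{theorem}

\begin{theorem}\label{counter}
There is a separable exact $C^*$-algebra $W$ that fails the UCT, and that is the closure of an increasing union of contractible $C^*$-subalgebras $W_k$.
\end{theorem}

Take $h=1$ and $C=D=L=W_k^+$. This shows that the unitization $W^+$ decomposes over exact UCT algebras, both in the sense of Definition \ref{ais} and in the sense of \cite{WY}. So the answer to the question of Willett and Yu is no. Nor can exactness replace nuclearity in Dadarlat's theorem \cite{Da} that the UCT passes from local approximations by subalgebras.

The definition in \cite{WY} asks only that $L$ be \emph{nearly} contained in $C$ and $D$. We do not treat near inclusions, so Theorem \ref{uct} extends their theorem only in the case of true inclusions.

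\subsection*{Examples and limitations}

In Appendix \ref{gpd app} we show that the $C^*$-algebra of any amenable, principal, ample groupoid with compact unit space admits a Euclidean approximate ideal structure over subhomogeneous algebras. No finiteness of dimension or complexity is needed. This recovers that case of Tu's theorem on the UCT \cite{Tu} using only finite-dimensional Bott periodicity. We also show that Theorem \ref{main}(ii) becomes false if the Euclidean norm is replaced by the supremum norm.

The hypothesis on overlaps cannot be dropped. Indeed, for any $B$ let $A=C([0,1],B)$ and $h(t)=t$. Then conditions (i) and (ii) of Definition \ref{ais} hold for the contractible ideals $C_0((0,1],B)$ and $C_0([0,1),B)$. However, $A$ is homotopy equivalent to $B$, which need not satisfy the K\"unneth formula \cite[Remark 4.3]{CEO}. The same example shows that dropping condition (iii) for \emph{nuclear} $A$ is equivalent to proving the K\"unneth formula for all nuclear $C^*$-algebras. That problem \cite[Problem IV]{STW} is not settled here.

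\subsection*{Inspiration and earlier work}

Approximate Mayer-Vietoris arguments for the K\"unneth formula originate with Oyono-Oyono and Yu \cite{OY}; see \cite{BD,OO} for groupoid versions. For two pieces, Theorem \ref{main}(i) is essentially \cite[Theorem 1.2]{Wi}. Uniformity disappears because Schochet's geometric resolutions \cite{Sc} turn the K\"unneth formula into a vanishing statement, and for this one never has to identify $(C\otimes B)\cap(D\otimes B)$.

For many pieces, we replace the boundary classes of \cite{Wi} by a single homotopy of Bott maps. The use of Clifford algebras to get estimates independent of dimension comes from Higson, Kasparov and Trout \cite{HKT} and from Yu \cite{Yu}. Our criterion for the UCT in $E$-theory is in the spirit of Thomsen's work on discrete asymptotic morphisms \cite{Th}, of the local form of the UCT in \cite{WY}, and of the phantom classes studied in \cite{BuD,Ca}.

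Theorem \ref{counter} builds on Skandalis's method \cite{Sk} of playing a Kazhdan projection against the Akemann-Ostrand property. Completing over a family of quotients is reminiscent of \cite{HLS}. Small cocycle twists of property (T) groups were used to obstruct completely positive lifts by Ioana, Spaas and Wiersma \cite{ISW}, and the comparison of a limit with its telescope is as in \cite{MN}.

\subsection*{Outline of the paper}

Section \ref{cover sec} associates a Mayer-Vietoris algebra to a cover. Section \ref{bott sec} deforms the Bott map into this algebra, and deduces the vanishing theorem. The K\"unneth formula is treated in Section \ref{kun sec}, and the UCT in $E$-theory in Section \ref{e sec}. Section \ref{counter sec}, which is independent of the others, proves Theorem \ref{counter}. Appendix \ref{gpd app} contains the groupoid examples.

\subsection*{Notation and conventions}

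The symbols $\odot$, $\otimes$ and $\otimes_{\max}$ denote the algebraic, spatial and maximal tensor products, and $\K$ denotes the compact operators. Every class $\mathcal C$ is taken to contain the zero algebra. We put $S:=C_0(-1,1)$, extending functions by zero to $\R$, and
$$
SB:=S\otimes B,\qquad \I B:=C([0,1],B),\qquad \Cn B:=C_0((0,1],B).
$$
For a sequence of $C^*$-algebras we write $(B_n)_\infty:=\prod B_n/\bigoplus B_n$, or just $B_\infty$ if the sequence is constant. The open ball in $\R^m$ with center $v$ and radius $r$ is $B(v,r)$.

\section{Covers and their Mayer-Vietoris algebras}\label{cover sec}

In this section we relate Definitions \ref{ais} and \ref{euc}, and then assemble the pieces of a cover into a single $C^*$-algebra.

The quantities estimated in Definition \ref{euc} are seminorms in $a$, bounded by $2\|a\|$. It therefore suffices to find covers for finite subsets of any set that spans a dense subspace of $A$.

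\begin{lemma}\label{tens}
If $A$ admits a Euclidean approximate ideal structure over $\mathcal C$, then for any $B$ the algebra $A\otimes B$ admits one over $\{C\otimes B\mid C\in\mathcal C\}$.
\end{lemma}

\begin{proof}
If $(x,U_i,C_\sigma)$ is an $(\mathcal F,\epsilon)$-cover, then $(x\otimes1,U_i,C_\sigma\otimes B)$ satisfies the same estimates on all $a\otimes b$ with $a\in\mathcal F$ and $\|b\|\leq1$.
\end{proof}

The use of roots in the next proof is taken from \cite[Lemma 3.3]{Wi}, where it is credited to Tikuisis and Winter.

\begin{proposition}\label{two is euc}
If $A$ admits an approximate ideal structure over $\mathcal C$, then it admits a Euclidean approximate ideal structure over $\mathcal C$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be a finite set of positive contractions, and let $\epsilon>0$. Fix $n\geq2$ with $n^{-1/2}\leq\epsilon/4$. Put $p_k(t):=\binom nk t^k(1-t)^{n-k}$ for $0\leq k\leq n$, and $q(t):=t(1-t)$. Apply Definition \ref{ais} to $\{a^{1/j}\mid a\in\mathcal F,\ 1\leq j\leq n\}$ and a small $\delta$. Up to errors that tend to zero with $\delta$, we have for $a\in\mathcal F$ and $1\leq j\leq n$ that
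\begin{align*}
h^ja&\approx(ha^{1/j})^j, & q(h)^ja&\approx(q(h)a^{1/j})^j,\\
(1-h)^ja&\approx((1-h)a^{1/j})^j, & hq(h)^ja&\approx(hq(h)a^{1/j})(q(h)a^{1/j})^{j-1}.
\end{align*}
Now $p_k$ lies in the span of the $t^j$ if $k>0$, and in the span of the $(1-t)^j$ if $k<n$. If $0<k<n$, it lies in the span of the $q^j$ and $tq^j$, by repeated division by $q$. Put $\eta:=\epsilon/(2n+2)$. For $\delta$ small enough, we thus have $\|[p_k(h),a]\|\leq\eta$. Moreover $p_k(h)a$ is within $\eta$ of $C$ if $k>0$, of $D$ if $k<n$, and of $L$ if $0<k<n$.

Set $x:=2h$, $U_1:=(0,\infty)$ and $U_2:=(-\infty,2)$, with $C_{\{1\}}:=C$, $C_{\{2\}}:=D$ and $C_{\{1,2\}}:=L$. Each interval $(v-1,v+1)$ lies in $U_1$ or $U_2$. For $f$ as in Definition \ref{euc} and $t\in[0,1]$, Bernstein's estimate gives
$$
\Big\|f(2t)-\sum_{k=0}^nf(2k/n)p_k(t)\Big\|\leq2\sum_{k=0}^n|t-k/n|\,p_k(t)\leq n^{-1/2}.
$$
The term $k=0$ is absent if $f$ vanishes outside $U_1$, and the term $k=n$ is absent if $f$ vanishes outside $U_2$. Both quantities in Definition \ref{euc} are therefore at most $2n^{-1/2}+(n+1)\eta\leq\epsilon$.
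\end{proof}

Now fix a cover and $N\in\N$. For $v\in\R^m$, let
$$
\sigma(v):=\{i\in I\mid B(v,1)\subseteq U_i\},
$$
which is non-empty. For each $i$, the condition $i\in\sigma(v)$ is closed in $v$. Hence for all $w$ near a given $v$ we have
\begin{equation}\label{semi}
\sigma(w)\subseteq\sigma(v),\quad\text{and so}\quad C_{\sigma(v)}\subseteq C_{\sigma(w)}.
\end{equation}

\begin{definition}
The \emph{Mayer-Vietoris algebra} of the cover is
$$
P:=\{\theta\in C_0(\R^m,M_N(A))\mid\theta(v)\in M_N(C_{\sigma(v)})\text{ for all }v\}.
$$
\end{definition}

\begin{lemma}\label{mv}
\begin{enumerate}[(i)]
\item For any $\theta\in C_0(\R^m,M_N(A))$, we have
$$
d(\theta,P)=\sup_vd\big(\theta(v),M_N(C_{\sigma(v)})\big).
$$
\item The algebra $P$ has a finite composition series whose subquotients are finite direct sums of algebras $C_0(Z)\otimes M_N(C_\sigma)$, with $Z\subseteq\R^m$ locally closed.
\item If every $C_\sigma$ has trivial $K$-theory, then so does $P$. If $A$ is separable and every $C_\sigma$ satisfies the UCT in $E$-theory, then so does $P$.
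\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\eta$ exceed the supremum. For each $v$ choose $c_v\in M_N(C_{\sigma(v)})$ with $\|\theta(v)-c_v\|<\eta$. By line \eqref{semi}, for all $w$ in a neighborhood of $v$ we have $c_v\in M_N(C_{\sigma(w)})$ and $\|\theta(w)-c_v\|<\eta$. We may take $c_v=0$ outside a compact set. Patching the $c_v$ with a partition of unity gives an element of $P$ within $\eta$ of $\theta$. The other inequality is clear.

For (ii), the sets $O_k:=\{v\mid|\sigma(v)|\leq k\}$ and $V_\sigma:=\{v\mid\sigma(v)\subseteq\sigma\}$ are open by line \eqref{semi}. Let $P^{(k)}$ be the ideal of elements of $P$ that vanish outside $O_k$, so that $P^{(0)}=0$ and $P^{(|I|)}=P$. The set $O_k\setminus O_{k-1}$ is the disjoint union of the relatively open sets $Z_\sigma:=V_\sigma\setminus O_{k-1}$ with $|\sigma|=k$, and $\sigma(v)=\sigma$ on $Z_\sigma$. Restriction thus defines a $*$-homomorphism
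$$
P^{(k)}\to\bigoplus_{|\sigma|=k}C_0(Z_\sigma)\otimes M_N(C_\sigma)
$$
with kernel $P^{(k-1)}$. It is surjective: as $Z_\sigma$ is closed in $V_\sigma$, each element of $C_0(Z_\sigma)$ extends to one of $C_0(V_\sigma)$, and $C_0(V_\sigma)\otimes M_N(C_\sigma)\subseteq P^{(k)}$.

For (iii), both properties pass to matrix algebras and extensions. They also pass to tensor products with $C_0(Z)$. For the first property this is the K\"unneth formula for commutative algebras. For the second, tensor an $E$-equivalence between $C_\sigma$ and a commutative algebra with $C_0(Z)$.
\end{proof}

\section{The Bott map and the vanishing theorem}\label{bott sec}

Our goal in this section is to deform the Bott map for $A$ into the Mayer-Vietoris algebra, with estimates that do not involve $m$.

A cover remains a cover if we replace $x$ by $(x,0)$ and each $U_i$ by $U_i\times\R$. Doing this once or twice, we assume from now on that $m$ is odd and that $\sigma(v)$ does not depend on the last coordinate of $v$. In particular, $P$ is a suspension.

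Let $N:=2^{(m-1)/2}$, and choose anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_m$ in $M_N(\C)$. Put $c(v):=\sum_jv_j\gamma_j$, so that $c(v)^2=|v|^2$. Let $R:=C_0(\R^m,M_N(\C))$, and define a $*$-homomorphism
$$
b:S\to R,\qquad b(g)(v):=g(c(v)).
$$
This is the Clifford algebra description of the Bott generator of $K_1(C_0(\R^m))$ \cite{ABS}. Hence $b$ is a $KK$-equivalence. It follows that $b\otimes\id:SA\to R\otimes A$ induces an isomorphism on $K$-theory, and is an $E$-equivalence if $A$ is separable.

For $g\in C_c^\infty(-1,1)$, write $g(y)=\int\hat g(t)e^{ity}\,dt$ and put $\ell_g:=\int(1+|t|)|\hat g(t)|\,dt$. For self-adjoint $X$ and $Y$ we have $\|e^{itX}-e^{itY}\|\leq|t|\|X-Y\|$. Hence
\begin{equation}\label{lip}
\|g(c(v))\|\leq\ell_g\quad\text{and}\quad\|g(c(v))-g(c(w))\|\leq\ell_g|v-w|.
\end{equation}
The point is that $\ell_g$ does not depend on $m$.

The next proposition is the key technical result of the paper.

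\begin{proposition}\label{dom}
Let $A$ admit a Euclidean approximate ideal structure over $\mathcal C$, and let $A_0$ be a separable $C^*$-subalgebra of $A$. Then there is a sequence of covers over $\mathcal C$, with Bott maps $b_n:S\to R_n$ and Mayer-Vietoris algebras $P_n\subseteq R_n\otimes A$, and there is a $*$-homomorphism
$$
\Psi:SA_0\to\big(\I(R_n\otimes A)\big)_\infty,
$$
such that $\ev_0\circ\Psi$ is induced by the maps $b_n\otimes\id$, and $\ev_1\circ\Psi$ takes values in $(P_n)_\infty$.
\end{proposition}

\begin{proof}
Let $(a_k)$ be a dense sequence in $A_0$, and choose an $(\{a_1,\dots,a_n\},1/n)$-cover for each $n$. We suppress the dependence of $m$, $N$, $x$ and $C_\sigma$ on $n$. Put
$$
T_n:=\I(R_n\otimes A)=C_0([0,1]\times\R^m,M_N(A)).
$$
For $g\in S$, define
$$
\alpha_n(g)(s,v):=g\Big(\sum_j\gamma_j\otimes(v_j-sx_j)\Big)\in M_N(M(A)).
$$
This equals $f_{s,v}(x)$, where $f_{s,v}(y):=g(c(v-sy))$. It is norm continuous in $(s,v)$, and vanishes for large $v$ as the $x_j$ are bounded. Thus $\alpha_n:S\to M(T_n)$ is a $*$-homomorphism. Viewing $a\in A_0$ as a constant multiplier of $T_n$, we have $\alpha_n(g)a\in T_n$.

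Let $g$ be smooth with compact support in $(-1,1)$. By line \eqref{lip}, each $f_{s,v}$ is $\ell_g$-Lipschitz and bounded by $\ell_g$. Condition (i) of Definition \ref{euc} gives
$$
\|[\alpha_n(g),a_k]\|\leq\ell_g/n\qquad\text{for }n\geq k.
$$
By density, the images of $S$ and $A_0$ in $(M(T_n))_\infty$ commute. As $S$ is nuclear, the formula $\Psi(g\otimes a):=(\alpha_n(g)a)_n$ defines a $*$-homomorphism $SA_0\to(T_n)_\infty$. At $s=0$ it is given by the maps $b_n\otimes\id$.

At $s=1$, the function $f_{1,v}$ vanishes outside $B(v,1)$, and this ball is contained in $\bigcap_{i\in\sigma(v)}U_i$. So for $g$ as above and $n\geq k$, condition (ii) of Definition \ref{euc} puts $f_{1,v}(x)a_k$ within $\ell_g/n$ of $M_N(C_{\sigma(v)})$, for every $v$. Lemma \ref{mv}(i) now shows that $\ev_1\Psi(g\otimes a_k)\in(P_n)_\infty$. The elements $g\otimes a_k$ span a dense subspace of $SA_0$, so we are done.
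\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let a class in $K_1(SA)$ be represented by a unitary $u\in1+M_k(SA)$. Choose a separable $A_0$ with $u\in1+M_k(SA_0)$, and apply Proposition \ref{dom}. Lift the unitary $\Psi(u)$ to a sequence $u_n\in1+M_k(\I(R_n\otimes A))$. For large $n$, this is a path of almost unitary, hence invertible, elements.

We have $\|u_n(0)-(b_n\otimes\id)(u)\|\to0$, and $\|u_n(1)-w_n\|\to0$ for some $w_n\in1+M_k(P_n)$. So for large $n$ the element $w_n$ is invertible, and
$$
(b_n\otimes\id)_*[u]=[w_n]\quad\text{in }K_1(R_n\otimes A).
$$
The right hand side comes from $K_1(P_n)$, which is zero by Lemma \ref{mv}(iii). As $(b_n\otimes\id)_*$ is injective, $[u]=0$. Thus $K_1(SA)=0$. By Lemma \ref{tens} the same argument applies with $SA$ in place of $A$, and so $K_*(A)=0$.
\end{proof}

\section{The K\"unneth formula}\label{kun sec}

We first reformulate the K\"unneth formula as a vanishing property. This is a standard consequence of Schochet's method \cite{Sc}; we include the argument, as we do not assume separability.

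\begin{lemma}\label{reform}
A $C^*$-algebra $A$ satisfies the K\"unneth formula if and only if $K_*(A\otimes B)=0$ for every $B$ with $K_*(B)=0$.
\end{lemma}

\begin{proof}
Necessity holds as the zero group is free. Conversely, let $K_*(B)$ be free. For any $C^*$-algebra $Y$, each class in $K_1(Y)$ is the image of the generator under some $*$-homomorphism $S\to Y\otimes\K$. Apply this to bases of $K_1(SB)$ and $K_1(B)$, suspend the maps of the second kind, and take the block sum of all of them. We get a $*$-homomorphism
$$
\theta:B_0\to SB\otimes\K(H)
$$
that is an isomorphism on $K$-theory. Here $H$ is a Hilbert space, and $B_0$ is a $c_0$-sum of copies of $S$ and $S\otimes S$.

The mapping cone $Z$ of $\theta$ has trivial $K$-theory, so by assumption $A\otimes Z$ does too. As $A\otimes Z$ is the mapping cone of $\id_A\otimes\theta$, the latter map is an isomorphism on $K$-theory. The product map for $(A,B_0)$ is an isomorphism by Bott periodicity and additivity. By naturality, so is the product map for $(A,SB\otimes\K(H))$, and hence so is the one for $(A,B)$.
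\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(ii) and \ref{two}]
Let $K_*(B)=0$. By Lemma \ref{tens}, $A\otimes B$ admits a Euclidean approximate ideal structure over the algebras $C\otimes B$ with $C\in\mathcal C$. These have trivial $K$-theory by Lemma \ref{reform}. Hence $K_*(A\otimes B)=0$ by Theorem \ref{main}(i), and Lemma \ref{reform} gives the K\"unneth formula for $A$. Theorem \ref{two} follows using Proposition \ref{two is euc}.
\end{proof}

\section{The UCT in $E$-theory}\label{e sec}

Proposition \ref{dom} gives a sequence of better and better approximate homotopies, while $E$-theory requires a continuous family. The first two lemmas of this section bridge the gap.

Put $\As B:=C_b([0,\infty),B)/C_0([0,\infty),B)$. An asymptotic morphism from $X$ to $B$ is a $*$-homomorphism $X\to\As B$, and a homotopy of these is a $*$-homomorphism $X\to\As(\I B)$. We write $[[X,B]]$ for the set of homotopy classes. We use the following two published results.
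\begin{enumerate}[(a)]
\item If $X$ is a separable suspension and $B$ is separable and stable, then the natural map $[[X,B]]\to E(X,B)$ is a bijection \cite[Theorem 4.3]{DL}.
\item If $B$ is stable, then $K_*(\prod_\N B)\cong\prod_\N K_*(B)$ \cite[Proposition 2.7.12]{WYb}. In particular, if also $K_*(B)=0$, then $K_*(B_\infty)=0$.
\end{enumerate}

Call a $*$-homomorphism $X\to B_\infty$ \emph{null} if it lifts to $(\Cn B)_\infty$ along evaluation at $1$. The functor $B\mapsto B_\infty$ is exact, so it preserves pullbacks along surjections. Consequently, homotopies with values in $(\I B)_\infty$, or in $((\I B)_\infty)_\infty$, can be concatenated when their endpoints match.

\begin{lemma}\label{diag}
Let $X$ be separable and let $\phi:X\to B_\infty$ be a $*$-homomorphism. If the composition of $\phi$ with the diagonal inclusion $B_\infty\to(B_\infty)_\infty$ lifts to a $*$-homomorphism $H:X\to((\Cn B)_\infty)_\infty$, then $\phi$ is null.
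\end{lemma}

\begin{proof}
Let $X_0$ be a countable dense $*$-subalgebra of $X$ over $\mathbb Q[i]$. For $y\in X_0$, choose bounded representatives $\phi_n(y)\in B$ of $\phi(y)$ and $H_{j,n}(y)\in\Cn B$ of $H(y)$, where $j$ is the outer index. Consider the quantities
$$
\|H_{j,n}(y)(1)-\phi_n(y)\|,\qquad\|H_{j,n}(yy')-H_{j,n}(y)H_{j,n}(y')\|,
$$
the corresponding defects for the linear and $*$-operations, and the positive part of $\|H_{j,n}(y)\|-\|y\|$. List them as $d_1(j,n),d_2(j,n),\dots$. Each satisfies $\lim_j\limsup_nd_i(j,n)=0$.

Choose $j_k$, and $n_1<n_2<\cdots$, such that $d_i(j_k,n)<1/k$ for all $i\leq k$ and $n\geq n_k$. Put $j(n):=j_k$ for $n_k\leq n<n_{k+1}$. Then $y\mapsto(H_{j(n),n}(y))_n$ is a contractive $*$-homomorphism $X_0\to(\Cn B)_\infty$. Its continuous extension lifts $\phi$.
\end{proof}

\begin{lemma}\label{crit}
Let $X$ be a separable suspension. Assume that for each separable stable $Y$ with $K_*(Y)=0$ and each $*$-homomorphism $X\to Y$, the composition $X\to Y\to Y_\infty$ is null. Then $X$ satisfies the UCT in $E$-theory.
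\end{lemma}

\begin{proof}
Let $B$ be separable and stable with $K_*(B)=0$. We first claim that every $*$-homomorphism $\phi:X\to B_\infty$ is null.

By (b) and continuity of $K$-theory, there is an increasing sequence of separable subalgebras of $B_\infty$, starting with $\phi(X)$, such that each inclusion is zero on $K$-theory. The closure $Q$ of their union has $K_*(Q)=0$. Apply the hypothesis to $\phi\otimes e_{11}:X\to Y:=Q\otimes\K$, and compose the resulting lift with the map induced by the natural $*$-homomorphism $\Cn Y\to(\Cn(B\otimes\K))_\infty$. Lemma \ref{diag} then shows that $\phi\otimes e_{11}:X\to(B\otimes\K)_\infty$ is null. As $B$ is stable, there is an isomorphism $B\otimes\K\to B$ whose composition with the corner inclusion is homotopic to the identity. Concatenating homotopies gives the claim.

Now let $\phi:X\to\As B$ be an asymptotic morphism. By (a), it suffices to lift $\phi$ to $\As(\Cn B)$. The restriction of $\phi$ to integer times is null by the claim; let $H=(H_n):X\to(\Cn B)_\infty$ be a lift. Let $Z:=[0,1]\times(0,1]$, and let $\partial Z$ be the union of its left, top and right edges. For each $n$, place $H_n$ on the left edge, $(\phi_{n+t})_{t\in[0,1]}$ on the top edge, and $H_{n+1}$ on the right edge. These match asymptotically at the corners, so define a $*$-homomorphism
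$$
X\to(C_0(\partial Z,B))_\infty.
$$
The pair $(Z,\partial Z)$ is homeomorphic to $((0,1]\times\R,\{1\}\times\R)$. Hence the claim, applied to $SB$, lifts this map to a $*$-homomorphism $X\to(C_0(Z,B))_\infty=(\I\Cn B)_\infty$.

Finally, cutting $[0,\infty)$ at the integers identifies $\As(\Cn B)$ with the subalgebra of those $(f_n)\in(\I\Cn B)_\infty$ for which $\|f_n(1)-f_{n+1}(0)\|\to0$. Our lift takes values in this subalgebra, as the right edge of the $n$th square and the left edge of the next both carry $H_{n+1}$. On the top edges it is $\phi$. This is the required null-homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uct}]
We check the hypothesis of Lemma \ref{crit} for $X=SA$. Let $\phi:SA\to Y$ be a $*$-homomorphism, with $Y$ separable and stable and $K_*(Y)=0$. Apply Proposition \ref{dom} with $A_0=A$.

Each $b_n\otimes\id$ is an $E$-equivalence between suspensions. So by (a) there is an asymptotic morphism $\phi_n$ from $R_n\otimes A$ to $Y$ such that $\phi_n\circ(b_n\otimes\id)$ is homotopic to $\phi$. By Lemma \ref{mv}(iii) we have $E(P_n,Y)=0$. As $P_n$ is a suspension, (a) shows that $\phi_n|_{P_n}$ is null-homotopic. Restricting to integer times, we get $*$-homomorphisms
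$$
\phi_n:R_n\otimes A\to Y_\infty,\qquad G_n:SA\to(\I Y)_\infty,\qquad H_n:P_n\to(\Cn Y)_\infty,
$$
where $G_n$ runs from $\phi$ to $\phi_n\circ(b_n\otimes\id)$, and $H_n$ lifts $\phi_n|_{P_n}$.

Taking $n$ as the outer index gives three $*$-homomorphisms from $SA$ to $((\I Y)_\infty)_\infty$.
\begin{enumerate}[(1)]
\item The sequence $(G_n)$ runs from $\phi$ to $(\phi_n)\circ\ev_0\circ\Psi$.
\item The composition of $\Psi$ with the maps $\I(R_n\otimes A)\to\I(Y_\infty)\to(\I Y)_\infty$ induced by the $\phi_n$ runs from there to $(\phi_n)\circ\ev_1\circ\Psi$.
\item The reverse of $(H_n)\circ\ev_1\circ\Psi$ runs from there to zero. It is defined because $\ev_1\circ\Psi$ takes values in $(P_n)_\infty$.
\end{enumerate}
Concatenating these and applying Lemma \ref{diag} shows that $SA\to Y\to Y_\infty$ is null. Hence $SA$ satisfies the UCT in $E$-theory, and so does $A$ by Bott periodicity.

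For the last statement, let $A$ be $KK$-equivalent to a nuclear algebra $A'$. The theories $KK$ and $E$ agree when the first variable is nuclear \cite[Theorem 25.6.3]{Bl}. So for separable $B$ with $K_*(B)=0$,
$$
KK(A,B)\cong KK(A',B)\cong E(A',B)\cong E(A,B)=0,
$$
and $A$ satisfies the UCT. The converse holds as commutative $C^*$-algebras are nuclear.
\end{proof}

\section{Failure of permanence in $KK$-theory}\label{counter sec}

In this section we prove Theorem \ref{counter}. We build a functor on $KK$ that fails to be continuous along an increasing sequence of exact $C^*$-algebras, and then pass to a telescope.

Fix an infinite hyperbolic group $\Gamma$ with property (T), such that $H^2(\Gamma,\Z)$ has an element of infinite order. Random groups at a density in $(1/3,1/2)$ provide examples. They are infinite, hyperbolic and have property (T), and they have aspherical presentations with more relators than generators \cite{Ol,Ko}. Let
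$$
1\to\langle z\rangle\to G\to\Gamma\to1,\qquad\langle z\rangle\cong\Z,
$$
be the central extension given by such an element.

The abelianization of $G$ is finite. Otherwise, as $G$ is finitely generated, there would be a non-zero homomorphism $\chi:G\to\Z$. As $\Gamma$ has finite abelianization we would have $\chi(z)\neq0$, and this integer would annihilate the class of the extension. By Serre's theorem \cite[Theorem 1.7.11]{BHV}, a central extension of a property (T) group has property (T) if its abelianization is finite. So there is a Kazhdan projection $p\in C^*(G)$, which acts in each unitary representation as the projection onto the invariant vectors.

We need two facts about the Gromov boundary \cite[Section 5.3]{BO}. First, $\Gamma$ acts amenably on $\partial\Gamma$. Second, any $f\in C(\Gamma\cup\partial\Gamma)$ differs from each of its right translates by an element of $c_0(\Gamma)$. As $\langle z\rangle$ is amenable, $G$ also acts amenably on $\partial\Gamma$. Thus the full and reduced crossed products
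$$
\mathcal N:=C(\partial\Gamma)\rtimes G
$$
agree. This algebra is nuclear and contains $C^*_r(G)$, and $z$ is a central unitary in it.

For $k\geq1$, let $\Theta_k:=\{e^{it}\mid|t|\leq1/k\}$. Let $I_k$ be the ideal of $\mathcal N$ generated by the elements $f(z)$, where $f\in C(\T)$ vanishes on $\Theta_k$. Let $I$ be the closure of $\bigcup_kI_k$, and note that $z-1\in I$. Define $C^*$-subalgebras of $\mathcal N$ by
$$
A_k:=C^*_r(G)+I_k,\qquad A:=C^*_r(G)+I=\overline{\textstyle\bigcup_kA_k}.
$$

For $\zeta\in\T$, let $H_\zeta$ be the Hilbert space of functions $\xi:G\to\C$ with $\xi(z^{-1}g)=\zeta\xi(g)$ and $|\xi|\in\ell^2(\Gamma)$. Left and right translation give commuting unitary representations $\lambda_\zeta$ and $\rho_\zeta$ of $G$ on $H_\zeta$, with $\lambda_\zeta(z)=\zeta$ and $\rho_\zeta(z)=\bar\zeta$. Put $D_\zeta:=\rho_\zeta(C^*(G))$. The next lemma is a twisted form of the Akemann-Ostrand property.

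\begin{lemma}\label{ao}
Let $\zeta\in\Theta_k$. Then $\lambda_\zeta$ extends to a representation of $A_k$ that commutes with $D_\zeta$. The resulting representation $\pi$ of $A_k\otimes_{\max}D_\zeta$ on $H_\zeta$ sends the kernel of $A_k\otimes_{\max}D_\zeta\to A_k\otimes D_\zeta$ into $\K(H_\zeta)$.
\end{lemma}

\begin{proof}
As $\lambda_\zeta$ is induced from an amenable subgroup, it extends to $C^*_r(G)$. Any $y\in C^*_r(G)\cap I_k$ is a limit of elements $f(z)y$ with $f|_{\Theta_k}=0$, so $\lambda_\zeta(y)=0$. We may therefore extend $\lambda_\zeta$ to $A_k$ by making it zero on $I_k$.

The algebra $C(\Gamma\cup\partial\Gamma)$ acts on $H_\zeta$ by multiplication, covariantly for $\lambda_\zeta$, and $c_0(\Gamma)$ acts by compact operators. This gives a $*$-homomorphism from $\mathcal N$ to the Calkin algebra of $H_\zeta$. It sends $z$ to $\zeta$, so it kills $I_k$, and hence it agrees on $A_k$ with $\lambda_\zeta$ modulo compacts. By the second fact about the boundary, its image commutes with the image of $D_\zeta$. As $\mathcal N$ is nuclear, we get a $*$-homomorphism from $\mathcal N\otimes D_\zeta$ to the Calkin algebra. Restricting it to $A_k\otimes D_\zeta$ shows that $\pi$ factors through the spatial tensor product modulo compacts.
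\end{proof}

For a separable $C^*$-algebra $B$, let $F(B)$ and $F'(B)$ be the closures of the images of $B\odot C^*(G)$ in
$$
\prod_{\zeta\neq1}B\otimes_{\max}D_\zeta\qquad\text{and}\qquad\prod_{\zeta\neq1}B\otimes D_\zeta
$$
respectively. Define functors
$$
J(B):=\ker\big(F(B)\to F'(B)\big),\qquad\Phi(B):=K_*(J(B)).
$$

\begin{lemma}\label{functor}
\begin{enumerate}[(i)]
\item For separable nuclear $X$, there is a natural isomorphism $J(B\otimes X)\cong J(B)\otimes X$.
\item If $B$ is the closure of an increasing union of \emph{ideals} $B_k$, then $\Phi(B)=\varinjlim\Phi(B_k)$.
\item The functor $\Phi$ takes $KK$-equivalences to isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), nuclearity gives $(B\otimes X)\otimes_{\max}D_\zeta=(B\otimes_{\max}D_\zeta)\otimes X$. A faithful family of $*$-homomorphisms stays faithful after taking the spatial tensor product with $X$. Hence $F(B\otimes X)=F(B)\otimes X$, and likewise for $F'$. Exactness of $X$ gives the statement for $J$.

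Both tensor products preserve inclusions of ideals, so $F$ and $F'$ do too. Thus for an ideal $B_0$ of $B$ we have
\begin{equation}\label{ideal}
J(B_0)=J(B)\cap F(B_0).
\end{equation}
In the situation of (ii), the union of the $F(B_k)$ is dense in $F(B)$. So the union of their intersections with the ideal $J(B)$ is dense in $J(B)$, and (ii) follows from continuity of $K$-theory.

For (iii), let $q:B\to B/B_0$ have a $*$-homomorphic section $s$. Then $\id-F(sq)$ is a bounded projection onto $\ker F(q)$, and it maps the image of $B\odot C^*(G)$ into $F(B_0)$. Hence $\ker F(q)=F(B_0)$, and so $\ker J(q)=J(B_0)$ by line \eqref{ideal}. Thus $\Phi$ is split exact. It is homotopy invariant and stable by (i). By Higson's theorem \cite{Hi}, any functor with these three properties factors through $KK$.
\end{proof}

\begin{lemma}\label{disc}
There is $\kappa\in\Phi(A_1)$ whose image is non-zero in every $\Phi(A_k)$, but is zero in $\Phi(A)$.
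\end{lemma}

\begin{proof}
The unitaries $g\otimes g$ define a $*$-homomorphism $C^*(G)\to F(A_1)$. Let $e=(e_\zeta)_{\zeta\neq1}$ be the image of $p$. The image of $e_\zeta$ in $A_1\otimes D_\zeta$ lies in $C^*_r(G)\otimes D_\zeta$. There it is the projection onto the invariant vectors of the tensor product of the regular representation with $\rho_\zeta$. By Fell absorption this is a multiple of the regular representation, which has no invariant vectors as $G$ is infinite. So $e\in J(A_1)$, and we set $\kappa:=[e]$.

Given $k$, choose $\zeta\in\Theta_k\setminus\{1\}$. Lemma \ref{ao} gives a $*$-homomorphism $J(A_k)\to\K(H_\zeta)$. It sends $e$ to the projection onto the vectors fixed by every $\lambda_\zeta(g)\rho_\zeta(g)$, that is, onto the conjugation invariant functions. This projection is non-zero, as $H_\zeta$ contains a non-zero function supported on the central subgroup $\langle z\rangle$. Its class in $K_0(\K(H_\zeta))=\Z$ is therefore non-zero, and so $\kappa$ is non-zero in $\Phi(A_k)$.

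Now work in $A\otimes_{\max}D_\zeta$, for any $\zeta\neq1$. The relation $zp=p$ gives $(z\otimes1)e_\zeta=\zeta e_\zeta$. Hence
$$
e_\zeta=(\zeta-1)^{-1}\big((z-1)\otimes1\big)e_\zeta\in I\otimes_{\max}D_\zeta.
$$
As $I$ is an ideal in $\mathcal N$, it is nuclear. So the quotient map to $A\otimes D_\zeta$ is injective on $I\otimes_{\max}D_\zeta$. We saw that this map kills $e_\zeta$, so $e_\zeta=0$. Thus $e$ itself maps to zero in $J(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Define
\begin{align*}
T&:=\{f\in C_0((0,\infty),A)\mid f(t)\in A_k\text{ whenever }t\leq k\},\\
W&:=\{f\in C_0((0,1]\times(0,\infty),A)\mid f(1,\cdot)\in T\}.
\end{align*}
Thus $W$ is the mapping cone of the inclusion $\iota:T\to C_0((0,\infty),A)$. It is separable, and it is exact as it embeds in a nuclear $C^*$-algebra. Let $W_k$ consist of the elements of $W$ that take all their values in $A_k$.

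The union of the $W_k$ is dense. Indeed, any $f\in W$ is the sum of $(s,t)\mapsto sf(1,t)$ and an element of $C_0((0,1)\times(0,\infty),A)$. The first summand is approximated by cutting off in $t$, and the second by using that $\bigcup_kA_k$ is dense in $A$.

Each $W_k$ is contractible. For $r\in[0,k]$, put $(\tau_rf)(s,t):=f(s,t-r)$, interpreted as zero for $t\leq r$. This is a homotopy of endomorphisms of $W_k$, starting at the identity. The map $\tau_k$ takes values in the subalgebra $C_0((0,1]\times(k,\infty),A_k)$ of $W_k$, which is a cone. It follows in particular that $K_*(W)=0$.

Suppose that $W$ satisfies the UCT. Then $KK(W,W)=0$, so $\iota$ is a $KK$-equivalence by the Puppe sequence. Hence $\Phi(\iota)$ is injective by Lemma \ref{functor}(iii).

On the other hand, let $T_k$ be the ideal of functions in $T$ that vanish on $[k,\infty)$. Then
$$
C_0((0,1),A_1)=T_1\subseteq T_k\subseteq C_0((0,k),A_k).
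$$
By Lemma \ref{functor}(i) and Bott periodicity, the class $\kappa$ of Lemma \ref{disc} gives a class $\kappa'\in\Phi(T_1)$. Its image is non-zero in $\Phi(C_0((0,k),A_k))$ for every $k$, and is zero in $\Phi(C_0((0,\infty),A))$. So $\kappa'$ is non-zero in every $\Phi(T_k)$, and hence in $\Phi(T)$ by Lemma \ref{functor}(ii). But it lies in the kernel of $\Phi(\iota)$, which is a contradiction.
\end{proof}

\appendix

\section{Groupoids}\label{gpd app}

In this appendix we construct covers of groupoid $C^*$-algebras. Throughout, $G$ is a locally compact, Hausdorff, \'etale groupoid with range and source maps $r$ and $s$. In contrast to the K\"unneth results of \cite[Appendix B]{Wi}, the subgroupoids below need not be closed.

\begin{proposition}\label{gpd}
Let $\mathcal H$ be a set of open subgroupoids of $G$ that is closed under finite intersections. Assume that for each compact $K\subseteq G$ and $\epsilon>0$ there are $m$ and a bounded continuous map $x:G^{(0)}\to\R^m$ such that:
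\begin{enumerate}[(i)]
\item $|x(r(k))-x(s(k))|\leq\epsilon$ for all $k\in K$;
\item for each open ball $U$ of radius three, the set
$$
K_U:=\{k\in K\mid x(r(k)),x(s(k))\in U\}
$$
is contained in a member of $\mathcal H$.
\end{enumerate}
Then $C^*_r(G)$ admits a Euclidean approximate ideal structure over $\{C^*_r(H)\mid H\in\mathcal H\}$.
\end{proposition}

\begin{proof}
We may assume that $\epsilon\leq1$, and that each $a\in\mathcal F$ is a function bounded by one with compact support in an open bisection. Let $K$ contain these supports, and let $x$ be as in the statement. Its coordinates are commuting self-adjoint multipliers of $C^*_r(G)$.

Let $\Omega$ be the closure of the range of $x$. Cover the closed $1$-neighborhood of $\Omega$ by balls $B(v_1,1),\dots,B(v_l,1)$. Put $U_i:=B(v_i,2)$ and $U_0:=\R^m\setminus\Omega$, so that each open unit ball lies in one of $U_0,\dots,U_l$. For $i\geq1$ choose $H_i\in\mathcal H$ containing $K_{B(v_i,3)}$, and put $H_0:=\varnothing$. Define $C_\sigma:=C^*_r(\bigcap_{i\in\sigma}H_i)$.

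For matrix-valued functions supported in a bisection, the $C^*$-norm is the supremum norm. We have
$$
[f(x),a](g)=\big(f(x(r(g)))-f(x(s(g)))\big)a(g),
$$
so $\|[f(x),a]\|\leq\epsilon$. If $f$ vanishes outside $\bigcap_{i\in\sigma}U_i$, then $f(x)a$ vanishes outside $\bigcap_{i\in\sigma}H_i$, and so belongs to $M_N(C_\sigma)$.
\end{proof}

From now on, let $G$ be principal and ample, with compact unit space. Let $\mathcal H$ consist of the relatively compact open subgroupoids. Their regular representations have bounded dimension, so their $C^*$-algebras are subhomogeneous. Such algebras satisfy the K\"unneth formula, and also the UCT when separable. In checking Proposition \ref{gpd}, we may assume that $K$ is compact, open and symmetric, and contains $G^{(0)}$.

For any compact $Q\subseteq G$ there is a continuous map $\chi:G^{(0)}\to\{1,\dots,m\}$ with $\chi(r(g))\neq\chi(s(g))$ for all $g\in Q\setminus G^{(0)}$. Indeed, the image of $Q\setminus G^{(0)}$ under $(r,s)$ is compact and misses the diagonal, so any fine enough clopen partition will do. We call $\chi$ a \emph{$Q$-coloring}.

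\begin{example}
Let $G$ be amenable. Given $K$ and $\epsilon$, there is a non-negative $\xi\in C_c(G)$ with
$$
\sum_{r(g)=y}\xi(g)^2=1\quad\text{and}\quad\sum_{r(g)=s(k)}|\xi(kg)-\xi(g)|^2\leq(\epsilon/5)^2
$$
for all $y\in G^{(0)}$ and $k\in K$. Let $\Lambda$ be a compact set containing $G^{(0)}$ and the support of $\xi$, and put $\Delta:=K\Lambda\Lambda^{-1}$. Choose a $\Lambda^{-1}\Delta\Lambda$-coloring $\chi$. With $e_1,\dots,e_m$ the standard basis of $\R^m$, define
$$
x(y):=5\sum_{r(g)=y}\xi(g)e_{\chi(s(g))}.
$$
Let $t\in\Delta$, and let $g,g'\in\Lambda$ have $r(g)=s(t)$ and $r(g')=r(t)$. Then $s(g)$ and $s(g')$ have the same color exactly when $g'=tg$. Hence
$$
\langle x(r(t)),x(s(t))\rangle=25\sum_{r(g)=s(t)}\xi(tg)\xi(g).
$$
This shows that $|x(y)|=5$ for all $y$, and gives condition (i) of Proposition \ref{gpd}. It also shows that $|x(r(t))-x(s(t))|=5\sqrt2>6$ for all $t\in\Delta\setminus\Lambda\Lambda^{-1}$. By induction on length, any product of elements of $K_U$ therefore lies in $\Lambda\Lambda^{-1}$. So $K_U$ generates a member of $\mathcal H$, which is condition (ii).

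Theorems \ref{main} and \ref{uct} now show that the nuclear algebra $C^*_r(G)$ satisfies the K\"unneth formula, and the UCT if it is separable. These conclusions are not new (see \cite{Tu,BD}), but the proof avoids the Higson-Kasparov theorem.
\end{example}

\begin{example}
Give $\R^m$ the supremum norm instead, in both Definition \ref{euc} and Proposition \ref{gpd}. The proof of the proposition is unchanged, and we claim that its hypotheses now hold for \emph{every} principal ample $G$ with compact unit space.

Choose $n\geq6/\epsilon$ and a $K^{2n}$-coloring $\chi$. Let $d_i(y)$ be the least $j\leq n$ such that some $t\in K^j$ has $r(t)=y$ and $\chi(s(t))=i$. Here $K^0:=G^{(0)}$, and $d_i(y):=n$ if there is no such $j$. The map $x:=(\epsilon d_1,\dots,\epsilon d_m)$ is continuous and satisfies condition (i).

Suppose that $t\in K^n$ and $|x(r(t))-x(s(t))|<6$. Looking at the coordinate $\chi(s(t))$ gives $t'\in K^{n-1}$ with $r(t')=r(t)$ and $\chi(s(t'))=\chi(s(t))$. The coloring forces $t=t'$. By induction on length, $K_U$ generates a subgroupoid contained in $K^{n-1}$, which proves the claim.

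In particular, this applies to the coarse groupoid of any bounded geometry metric space, whose reduced $C^*$-algebra is the uniform Roe algebra. \v{S}pakula \cite{Sp} showed that the uniform Roe algebras of certain expanders are not $K$-exact, so they fail the K\"unneth formula by \cite[Remark 4.3]{CEO}. Thus Theorem \ref{main}(ii) is false for the supremum norm.
\end{example}

\end{document}
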